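\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\cV{\mathcal{V}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\sX{\mathscr{X}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\rk}{rk}

\title[Jump schemes of germ complements]{The cohomology jump schemes of analytic germ complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which closed subschemes of a torus over $\ZZ$ are cohomology jump loci of rank one local systems on small ball complements of complex analytic germs. They are the ones that satisfy a positivity condition and are preserved by the power maps $L\mapsto L^q$ for all $q\equiv 1$ modulo some integer. Each of them occurs, in every large degree, for a polynomial hypersurface germ. This refines the structure theorem of Budur and Wang to a necessary and sufficient condition, which covers non-reduced structures and coefficients of every characteristic.
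\end{abstract}

\maketitle

\section{Introduction}

Fix a germ $(\sX,0)$ of a proper analytic subset of $\CC^n$, and let $U=B\setminus\sX$ be its complement in a small ball $B$ around $0$. We call the codimension one components of $\sX$ its branches, and assume that there are $r\ge1$ of them. Their meridians form a basis of $H_1(U,\ZZ)$. Rank one local systems on $U$ are therefore parametrized by the torus
$$\mathcal M_{\rm B}(U)=\Spec R,\qquad R=\ZZ[t_1^{\pm1},\ldots,t_r^{\pm1}].$$
The cohomology jump loci
$$\cV^i_k(U)=\{L\mid \dim H^i(U,L)\ge k\}$$
are closed subschemes of $\Spec R$. Their ideals are recalled in Section \ref{secJump}.

Budur and Wang \cite[Theorem 1.1]{BW17} proved that the set of complex points of $\cV^i_k(U)$ is a finite union of torsion translates of subtori. We find all the restrictions on these schemes, when the degree $i$ is allowed to vary. For $q\in\ZZ$ let $\psi_q$ be the ring endomorphism $t^v\mapsto t^{qv}$ of $R$, which corresponds to $L\mapsto L^q$. A \emph{positive product} is an element of the form
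$$\Phi=\prod_{l=1}^e(t^{a_l}-1),\qquad a_1,\ldots,a_e\in\ZZ_{>0}^r,$$
with $e\ge 1$ and repetitions allowed.

\begin{theorem}\label{main}
Let $r,k\ge1$, and let $V\subset\Spec R$ be a closed subscheme with ideal $J$. The following are equivalent.
\begin{enumerate}
\item $V=\cV^i_k(U)$ for some $i$ and the small ball complement $U$ of some analytic germ with $r$ branches.
\item For every sufficiently large $i$ there is a polynomial hypersurface germ with $r$ branches whose small ball complement satisfies $\cV^i_k(U)=V$.
\item $J$ contains a positive product, and there is $d\ge1$ such that $\psi_q(J)\subset J$ for all positive $q\equiv1\pmod d$.
\end{enumerate}
\end{theorem}

Condition (3) restricts the non-reduced structure as well as the support. For example, let $r=2$ and $I=(t_1-1,t_2-1)$. The ideals
$$(t_1t_2-1)+I^3\qquad\text{and}\qquad(t_1+t_2-2)+I^3$$
both define a copy of $\Spec\ZZ[x]/(x^3)$ supported at the trivial local system. The first is a jump ideal. The second never is, because modulo this ideal $\psi_q(t_1+t_2-2)=q(q-1)(t_1-1)^2\ne0$ for $q>1$.

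Over a field we can treat all values of $k$ at once. Call a translated subtorus \emph{positive} if it lies in $\{t^a=1\}$ for some $a\in\ZZ^r_{>0}$.

\begin{theorem}\label{fields}
Let $K$ be an algebraically closed field of any characteristic. A function $b:(K^*)^r\to\ZZ_{\ge0}$ has the form $L\mapsto\dim_KH^i(U,L)$, for some $i$ and some germ with $r$ branches, if and only if for every $k\ge1$ the set $\{b\ge k\}$ is a finite union of positive torsion translates of subtori and is defined over the prime field. Such a function occurs for a polynomial hypersurface germ in every sufficiently large degree.
\end{theorem}

The case $K=\CC$ contains the theorem of Budur and Wang, which our proof does not use. They also showed that $H^i(U,L)\cong H^i(U,L^{-1})$ for complex $L$ \cite[Theorem 1.2]{BW17}. This fails in positive characteristic: take $r=1$ and let $b$ be the indicator function of $2\in\overline{\mathbb F}{}_7^*$.

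For $r=1$, containing a positive product is the quasi-unipotence given by the classical Monodromy Theorem. Here there is no further restriction.

\begin{cor}\label{one}
Let $k\ge 1$. An ideal of $\ZZ[t^{\pm1}]$ defines $\cV^i_k(U)$, for some $i$ and some irreducible hypersurface germ, if and only if it contains $(t^a-1)^e$ for some $a,e\ge1$.
\end{cor}

The existence statements come from a realization theorem for Alexander modules. Let $\cL$ be the rank one local system of $R$-modules with monodromy $t_j$ around the $j$-th branch. Call a submodule $N\subset R^s$ \emph{power-stable} if, for some $d$, one has $\psi_q(N)\subset N$ for all positive $q\equiv1\pmod d$. Here $\psi_q$ acts coordinatewise. Call an $R$-module \emph{admissible} if it is killed by a positive product and is isomorphic to $R^s/N$ with $N$ power-stable.

\begin{theorem}\label{modules}
Let $M$ be an admissible $R$-module and let $\gamma\ge1$. For every sufficiently large $i$ there is a polynomial hypersurface germ with $r$ branches such that
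$$H_i(U,\cL)\cong M\qquad\text{and}\qquad H_j(U,\cL)=0\ \text{ for }i-\gamma\le j<i.$$
\end{theorem}

The ambient dimension in this construction is large. We do not determine which schemes occur in a prescribed small degree or dimension, and we do not prescribe the loci in all degrees simultaneously.

Since \cite{BW17}, linearity of reduced jump loci with coefficients of characteristic zero has been proved for many more spaces and sheaves. See Budur--Wang \cite{BW20}, Budur--Rubi\'o \cite{BR}, Esnault--Kerz \cite{EK20,EK21} and Li \cite{Li}. The union of the local support loci along a divisor is computed in \cite{BLSW}. The realization results that we know of in the literature concern spaces whose jump loci are unrestricted: finite CW-complexes, by a construction of Simpson and Wang \cite{W}, and links of singularities, by Kapovich--Koll\'ar \cite{KK}. In \cite{W} an equation $g\in R$ is imposed by attaching a cell. Our algebraic substitute for that cell imposes all the equations $\psi_q(g)$, $q\equiv1\pmod d$, at once.

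The proof of Theorem \ref{main} has four steps.

\begin{enumerate}[label=\textit{Step \arabic*:}]
\item A Galois action shows that the image of $J$ in a finite quotient of $R$ is stable under many power maps. This use of Galois symmetry goes back to Grothendieck's proof of the Monodromy Theorem. It was applied to Alexander modules by Nicaise \cite{Ni} and to jump loci in \cite{EK20}. A linear recurrence then gives stability of $J$ itself. Positivity is essentially due to Sabbah \cite{Sa}.
\item We realize $R^s/N$, for $N$ power-stable, in the compactly supported cohomology of an affine variety over $(\CC^*)^r$. The power maps arise from the dilates of a simplex.
\item We use positivity to turn this variety into a germ.
\item We pass to a hypersurface with $r$ branches, using a variant of the function $\sum y_jg_j$ of Fern\'andez de Bobadilla \cite{FdB}.
\end{enumerate}

After the preliminaries of Section \ref{secJump}, these steps occupy Sections \ref{secPower} to \ref{secHyp}. Section \ref{secRest} deduces the remaining statements above.

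\section{Jump ideals}\label{secJump}

Let $T=(\CC^*)^r$, and let $\cL$ be the rank one local system of $R$-modules on $T$ with monodromy $t_j$ along the $j$-th circle. Its pullback to any space over $T$ is again denoted by $\cL$. A small ball complement $U$ maps to $T$ by reduced equations $(f_1,\ldots,f_r)$ of the branches.

The complex $R\Gamma(U,\cL)$ is represented by a bounded complex $C^\bullet$ of finite free $R$-modules, the dual of a cellular chain complex with coefficients in $\cL^\vee$. The ideal $J^i_k(U)$ of $\cV^i_k(U)$ is generated by the minors of size $\rk C^i-k+1$ of $d^{i-1}\oplus d^i$. Such jump ideals depend only on the quasi-isomorphism class of the complex and commute with base change \cite[\S2]{BW15}.

We say that a chain complex \emph{exhibits $M$ in degree $i$ with gap $\gamma$} if $H_i\cong M$ and $H_j=0$ for $i-\gamma\le j<i$. For a space over $T$, this refers to chains with coefficients in $\cL$.

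\begin{lemma}\label{gap}
Suppose that $U$ exhibits $M$ in degree $i$ with gap $\gamma\ge r+1$.
\begin{enumerate}
\item $J^i_k(U)=\psi_{-1}(\Fitt_{k-1}M)$ for all $k\ge1$.
\item For any ring map $R\to A$, the complex $C_\bullet(U,\cL\otimes_RA)$ exhibits $M\otimes_RA$ in degree $i$ with gap $\gamma-r-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $R$ has global dimension $r+1$, so (2) follows from the K\"unneth spectral sequence. For (1), let $(C_\bullet,\partial)$ be the cellular complex with coefficients in $\cL$. The cokernel of $\partial_i$ is a $\gamma$-th syzygy, hence projective. Locally on $\Spec R$, the map $\partial_i$ is thus the sum of an identity matrix and a zero matrix. So the minors of size $\rk C_i-k+1$ of $\partial_{i+1}\oplus\partial_i$ generate the same ideal as those of size $\rk(\ker\partial_i)-k+1$ of the presentation $C_{i+1}\to\ker\partial_i$ of $M$. This is $\Fitt_{k-1}M$. Replacing $\cL$ by $\cL^\vee$ applies $\psi_{-1}$.
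\end{proof}

By semialgebraic triviality, the small ball complement of an algebraic set can be computed up to homotopy in a small polydisc. It can also be computed in a product of two balls or polydiscs of radii $\delta\ll\epsilon\ll1$. We use this freely. Varieties may be reducible.

\section{Power maps}\label{secPower}

In this section $J=J^i_k(U)$, with $k\ge 1$, for an arbitrary germ with $r$ branches. We prove that $J$ satisfies condition (3) of Theorem \ref{main}. Put
$$R_m=R/(m,\,t_1^m-1,\ldots,t_r^m-1).$$

\begin{prop}\label{galois}
There is $d_0\ge1$ such that $\psi_q(JR_m)=JR_m$ for all $m\ge1$ and all $q$ prime to $m$ with $q\equiv1\pmod{d_0}$.
\end{prop}

\begin{proof}
Since $\psi_q$ is induced by multiplication by $q$ on $H_1(U,\ZZ)$, the statement depends only on the homotopy type of $U$. By Mostowski's theorem \cite{Mo}, see also \cite{BPR}, some homeomorphism of $(\CC^n,0)$ takes $\sX$ to the germ of an algebraic set. This preserves the homotopy type of the small ball complement, so we may assume that $\sX$ is algebraic. By Artin approximation, the equations $f_j$ of the branches can be chosen regular on an affine \'etale neighborhood $(X,o)$ of $0$. Both reductions are as in \cite[\S2]{BW17}.

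Let $\iota:X^\circ\to X$ be the inclusion of the complement of the preimage of $\sX$. After shrinking $X$, the $f_j$ are invertible on $X^\circ$. The data $X,X^\circ,o,f_j$ are defined over a finitely generated field $K_0\subset\CC$. The intersection of $K_0$ with the maximal cyclotomic extension of $\QQ$ is a number field, so it lies in some $\QQ(\mu_{d_0})$. For $m$ and $q$ as in the statement, there is then an automorphism $\sigma$ of $\CC$ over $K_0$ acting on $\mu_m$ by $\zeta\mapsto\zeta^q$.

Let $\nu:X_m\to X^\circ$ be the Kummer cover given by $z_j^m=f_j$, with deck group $\mu_m^r$. Identify the group ring $(\ZZ/m)[\mu_m^r]$ with $R_m$ so that $\nu_*(\ZZ/m)\cong\cL\otimes_RR_m$. Then
$$C^\bullet\otimes_RR_m\simeq\big(R\iota_*\nu_*(\ZZ/m)\big)_o$$
in the derived category of $R_m$-modules. By Artin's comparison theorem for direct images with finite coefficients \cite[XVI, 4.1]{SGA}, the right side can be computed in the \'etale topology.

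The automorphism $\sigma$ acts compatibly on the schemes $X_m$, $X^\circ$ and $X$. It fixes $o$ and normalizes the deck group, on which it induces the $q$-th power map or its inverse. By transport of structure, $C^\bullet\otimes_RR_m$ is quasi-isomorphic to its twist by the automorphism $\psi_q$ of $R_m$. Its jump ideal $JR_m$ is therefore $\psi_q$-invariant.
\end{proof}

\begin{prop}\label{stable}
The ideal $J$ is power-stable.
\end{prop}

\begin{proof}
Choose finitely many generators of $J$, all of them integer combinations of monomials $t^{v_0},\ldots,t^{v_h}$. Put $d=d_0\,(h+1)!$. For a generator $g=\sum c_jt^{v_j}$ consider the sequence
$$g_l=\psi_{1+dl}(g)=\sum_{j=0}^hc_jt^{v_j}(t^{dv_j})^l,\qquad l\in\ZZ.$$
It satisfies the linear recurrence with characteristic polynomial $\prod_j(z-t^{dv_j})$, whose leading and constant coefficients are units of $R$. An ideal containing $h+1$ consecutive terms thus contains them all.

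Fix $m$. A prime dividing $d$ divides no $1+dl$. A prime $p\nmid d$ exceeds $h+1$, and it divides $1+dl$ for only one class of $l$ modulo $p$. By the Chinese remainder theorem there are $h+1$ consecutive values of $l$ for which $1+dl$ is prime to $m$. For these, $g_l$ maps into $JR_m$ by Proposition \ref{galois}. Hence every $g_l$ maps into $JR_m$, for every $m$.

By Krull's intersection theorem, $J$ is the intersection of the ideals $J+\mathfrak m^e$, for $\mathfrak m$ maximal and $e\ge1$. Each ring $R/\mathfrak m^e$ is finite, so it is a quotient of some $R_m$. Therefore $g_l\in J$ for all $l$.
\end{proof}

\begin{lemma}\label{positive}
The ideal $J$ contains a positive product.
\end{lemma}

\begin{proof}
This is the usual argument, cf.\ \cite{Sa}. Take a log resolution $\pi:\tilde B\to B$ of $\sX$ which is an isomorphism over $U$ and for which $E=\pi^{-1}(0)$ is a divisor. The orders of $f_1,\ldots,f_r$ along a component $E_l$ of $E$ form a vector $a_l\in\ZZ^r_{>0}$.

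Let $L$ be a rank one local system over a field, at which $\Phi=\prod(t^{a_l}-1)$ does not vanish. It has nontrivial monodromy around every $E_l$. For the inclusion $\iota:U\to\tilde B$, the stalks of $R\iota_*L$ along $E$ then vanish by the K\"unneth formula. So $H^\bullet(U,L)=H^\bullet(E,R\iota_*L)=0$. Thus $\Phi$ lies in every prime containing $J$, and a power of $\Phi$ lies in $J$.
\end{proof}

\section{Quadrics and simplices}\label{secQuad}

We begin the proof of the converse with a global statement, in which positivity plays no role.

\begin{prop}\label{global}
Let $N\subset R^s$ be power-stable and let $\gamma\ge1$. There are an affine variety $W$ over $T$ and an integer $\alpha$ such that $H^\alpha_c(W,\cL)\cong R^s/N$, and $H^j_c(W,\cL)=0$ for all $j\le\alpha+\gamma$ other than $\alpha-1$ and $\alpha$.
\end{prop}

First we convert relative homology into compactly supported cohomology, by means of the vanishing cycle of a quadric. Let $S$ be a smooth variety of dimension $n$ with a morphism to $T$. Let $(y_l)$ be a family of $e$ regular functions on $S$ such that, at each point, those $y_l$ which take the value $1$ have independent differentials. For a set $I$ of indices put
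$$S_I=\{y_l=1\text{ for }l\in I\},\qquad\partial S_I=\bigcup_{l\notin I}S_{I\cup\{l\}},$$
so that $S_\emptyset=S$. There are iterated boundary maps
$$\partial_I:H_j(S,\partial S;\cL)\to H_{j-|I|}(S_I,\partial S_I;\cL),$$
defined up to sign. For $m\ge2$ let
$$Q=\{(z,(u_l,w_l)_l)\in S\times(\CC^m\times\CC^m)^e\mid y_l(z)=1+u_l\cdot w_l\text{ for all }l\},$$
where $u\cdot w$ is the standard bilinear form. Let $Q_I\subset Q$ be the closed subvariety on which $w_l=0$ for $l\in I$.

\begin{lemma}\label{quadric}
Put $c=2n+e(2m-1)$. For $j<(e+1)(2m-1)$ there are isomorphisms
$$H^j_c(Q_I,\cL)\cong H_{c-j-|I|}(S_I,\partial S_I;\cL),$$
under which restriction from $Q$ to $Q_I$ becomes $\pm\partial_I$.
\end{lemma}

\begin{proof}
Consider $\kappa=1+u\cdot w:\CC^{2m}\to\CC$. On $\{w=0\}\cong\CC^m$ it equals $1$. On $\{w\ne0\}$ it is a topologically trivial fibration, whose fiber is a complex vector bundle of rank $m-1$ over $\CC^m\setminus0$. So the nonzero cohomology sheaves of $R\kappa_!\ZZ$ are $\ZZ_\CC$, $\ZZ_{\{1\}}$ and $\ZZ_\CC$, in degrees $2m-1$, $2m$ and $4m-2$.

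The complex $P=(\tau_{\le2m}R\kappa_!\ZZ)[2m-1]$ is determined by a class in
$$\mathrm{Ext}^2(\ZZ_{\{1\}},\ZZ_\CC)=H^2_c(\CC,\ZZ)=\ZZ.$$
The quotient of $\ZZ$ by this class is $H^2_c(\CC,P)=H_c^{2m+1}(\CC^{2m},\ZZ)=0$, so the class is a generator. Hence $P$ is the derived direct image of the constant sheaf on $\CC\setminus\{1\}$. Restriction to $\{w=0\}$ induces, up to sign, the residue map $P\to\ZZ_{\{1\}}[-1]$.

By base change and the K\"unneth formula, the direct image with proper supports of $\ZZ_{Q_I}$ on $S$ is
$$\bigotimes_{l\notin I}y_l^*R\kappa_!\ZZ\ \otimes\ \bigotimes_{l\in I}y_l^*\ZZ_{\{1\}}[-2m].$$
Replacing each $R\kappa_!\ZZ$ by $P[1-2m]$ changes this complex by a cone concentrated in degrees $\ge(e+1)(2m-1)$. By transversality, the result is $R\iota_{*}\ZZ[-e(2m-1)-|I|]$, where $\iota$ is the inclusion of $S_I\setminus\partial S_I$ in $S$. Finally, Poincar\'e--Lefschetz duality gives
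$$H^j_c(S,R\iota_{*}\ZZ\otimes\cL)=H_{2(n-|I|)-j}(S_I,\partial S_I;\cL),$$
and it takes residue maps to boundary maps.
\end{proof}

The next lemma is the source of the power maps. Fix $d\ge2$, $n\ge1$ and vectors $v_0,\ldots,v_n\in\ZZ^r$, not necessarily distinct. Let $\zeta=\exp(2\pi\sqrt{-1}/d)$ and
\begin{equation}\label{eqS}
S=\{y\in(\CC^*)^{n+1}\mid y_0\cdots y_n=\zeta\}\longrightarrow T,\qquad y\mapsto\prod_ly_l^{dv_l}.
\end{equation}
Here $z^v=(z^{v^{(1)}},\ldots,z^{v^{(r)}})\in T$ for $z\in\CC^*$ and $v\in\ZZ^r$. Any $n$ of the $y_l$ are coordinates on $S$, and they cannot all equal $1$, so the transversality assumption holds. For $I=\{0,\ldots,n\}\setminus\{l\}$, the set $S_I$ is a point $p_l$. The points $p_l$ are distinct and all lie over $1\in T$. Thus $H_0(p_l,\cL)=R$, and we write $\partial^l:H_n(S,\partial S;\cL)\to R$ for $\partial_I$.

\begin{lemma}\label{simplex}
The homology $H_\bullet(S,\partial S;\cL)$ is concentrated in degree $n$. There it has a basis $\Delta_0,\ldots,\Delta_n$ with
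$$\partial^l\Delta_k=\varepsilon_l\,t^{(1+dk)v_l},$$
for signs $\varepsilon_l$ independent of $k$.
\end{lemma}

\begin{proof}
The radial retraction preserves all the $S_I$. So we may replace $S$ by its compact part
$$\Big\{\theta\in(\RR/\ZZ)^{n+1}\ \Big|\ \sum\theta_l=1/d\Big\},\qquad y_l=\exp(2\pi\sqrt{-1}\,\theta_l).$$
In it, the complement of $\partial S$ is the disjoint union of the open $n$-dimensional polytopes
$$\Pi_k=\Big\{\theta\in(0,1)^{n+1}\ \Big|\ \sum\theta_l=k+1/d\Big\},\qquad0\le k\le n.$$
The relative homology is thus free on these cells.

Consider the simplices
$$\Delta_k=\Big\{\theta\in\RR_{\ge0}^{n+1}\ \Big|\ \sum\theta_l=k+1/d\Big\},$$
oriented compatibly with dilation. The map $\Delta_k\to S$ sends the facet $\theta_l=0$ into $\{y_l=1\}$. The composite $\Delta_k\to(S^1)^r\subset T$ lifts to $\RR^r$ by $\theta\mapsto d\sum\theta_lv_l$. This lift trivializes $\cL$ on $\Delta_k$, so that $\Delta_k$ defines a relative cycle.

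The hyperplanes $\theta_l\in\ZZ$ cut $\Delta_k$ into $\Pi_k$ and integer translates of the $\Pi_{k'}$ with $k'<k$. Hence $\Delta_0,\ldots,\Delta_n$ form a basis. By naturality of the boundary maps, $\partial^l\Delta_k$ is the class of the $l$-th vertex of $\Delta_k$, up to a sign depending only on $l$. The lift sends this vertex to $(1+dk)v_l$.
\end{proof}

To form integer combinations of the maps $\partial^l$ we use coordinate subspace arrangements of Stanley--Reisner type. For a finite simplicial complex $\Sigma$ with vertex set $\Sigma_0$, let $X_\Sigma\subset(\CC^m)^{\Sigma_0}$ be the union of the subspaces $(\CC^m)^\tau$ over the faces $\tau$ of $\Sigma$. It is the open cone over its link. The map $z\mapsto(|z_a|^2)_{a\in\Sigma_0}$ sends the link properly onto $|\Sigma|$, and its fibers are products of $(2m-1)$-spheres. Therefore
\begin{equation}\label{eqX}
H^j_c(X_\Sigma,\ZZ)\cong\tilde H^{j-1}(\Sigma,\ZZ)\qquad\text{for }j<2m,
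\end{equation}
compatibly with restriction to subcomplexes.

\begin{proof}[Proof of Proposition \ref{global}]
Take $d\ge2$ as in the definition of power-stability. Write generators of $N$ as
$$g_\beta=\sum_{l=0}^nc_{\beta l}\,t^{v_l},\qquad c_{\beta l}\in\ZZ^s,\quad1\le\beta\le b.$$
We may assume that the $c_{\beta l}$ span $\ZZ^s$. Indeed, we can arrange $v_0=v_1$ and add the zero generators $xt^{v_0}-xt^{v_1}$, with $x$ running through a basis of $\ZZ^s$. Let
$$c:\ZZ^{b(n+1)}\to\ZZ^s$$
be the surjection sending the basis vector of index $(\beta,l)$ to $\varepsilon_lc_{\beta l}$.

Let $m$ be large, and let $Q$ be the variety attached to \eqref{eqS}. For $I=\{0,\ldots,n\}\setminus\{l\}$ write $D_l=Q_I$. The $D_l$ are disjoint and lie over $1\in T$. Each is isomorphic to
$$D=\CC^{mn}\times\{1+u\cdot w=\zeta\}.$$
Put $\sigma=2m(n+1)-1$. By Lemmas \ref{quadric} and \ref{simplex}, below degree $\sigma+2m-n-1$ the only nonzero groups for $Q$ and $D$ are
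$$H^\sigma_c(Q,\cL)=R^{n+1}\qquad\text{and}\qquad H^\sigma_c(D,R)=R.$$
Restriction to $D_l$ is $\partial^l$, after adjusting the signs $\varepsilon_l$.

Let $C$ be the boundary of a triangle. To a wedge of $b(n+1)$ copies $C_{\beta l}$ of $C$, attach $s$ two-cells so that the cellular coboundary is $c$. Do this simplicially, obtaining a complex $\Sigma$ with subcomplexes $C_{\beta l}$. Its only reduced cohomology is $H^1(\Sigma,\ZZ)=\ker c$. Consider the affine varieties
$$W_1=\bigsqcup_\beta Q\times X_C,\qquad W_{12}=\bigsqcup_{\beta,l}D_l\times X_C,\qquad W_2=D\times X_\Sigma.$$
There is a closed embedding $W_{12}\subset W_1$. There is also a finite map $W_{12}\to W_2$, given on the piece $(\beta,l)$ by $D_l\cong D$ and $C\cong C_{\beta l}\subset\Sigma$. Let $W$ be the pushout, that is, the spectrum of $\cO(W_1)\times_{\cO(W_{12})}\cO(W_2)$. It is an affine variety, the map $W_1\sqcup W_2\to W$ is finite, and $W$ is also the topological pushout; see \cite[\S5]{Fe}. The given map $W_1\to T$ and the constant map $1$ on $W_2$ glue to a morphism $W\to T$.

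By \eqref{eqX} and the K\"unneth formula, below degree $\sigma+m$ the compactly supported cohomology of $\cL$ on $W_1$, $W_2$ and $W_{12}$ is concentrated in degree $\sigma+2$. The Mayer--Vietoris sequence shows that, in this range, $W$ has cohomology only in degrees $\sigma+2$ and $\sigma+3$, and that
$$H_c^{\sigma+3}(W,\cL)=\operatorname{coker}\Big((R^{n+1})^b\oplus(\ker c\otimes R)\to R^{b(n+1)}\Big).$$
The quotient by the second summand is $R^s$. In it, the class $\Delta_k$ from the $\beta$-th copy of $Q$ maps to
$$\sum_lc_{\beta l}\,t^{(1+dk)v_l}=\psi_{1+dk}(g_\beta).$$
These elements lie in $N$ by power-stability, and those with $k=0$ generate $N$. So the cokernel is $R^s/N$. Take $\alpha=\sigma+3$ and $m>\gamma+3$.
\end{proof}

\section{From varieties to germs}\label{secGerm}

For $\epsilon>0$ let $T_\epsilon=\{x\in T\mid|x_j|<\epsilon\text{ for all }j\}$. If $Y$ is a space over $T$ or over $\CC^r$, let $Y_\epsilon$ be the preimage of $T_\epsilon$.

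\begin{lemma}\label{conic}
Let $M$ be admissible and $\gamma\ge1$. There are a quasi-affine variety $p:Y\to T$ and an integer $\beta$, of either prescribed parity, such that for every $\epsilon>0$
$$H^\beta_c(Y_\epsilon,\cL)\cong M,\qquad H^j_c(Y_\epsilon,\cL)=0\ \text{ for }\beta<j\le\beta+\gamma.$$
\end{lemma}

\begin{proof}
Let $\Phi=\prod_{l=1}^e(t^{a_l}-1)$ be a positive product killing $M$. Apply Lemma \ref{quadric} to $S=(\CC^*)^e$ with its coordinates $y_l$, mapped to $T$ by $\prod y_l^{a_l}$. The homology of $(S,\partial S)$ is free of rank one, generated by the $e$-cube. For $I=\{1,\ldots,e\}$, the map $\partial_I$ sends this generator to $\pm\Phi$. Put
$$W_0=Q\setminus Q_I=\{(u_l,w_l)_l\mid 1+u_l\cdot w_l\ne0\text{ for all }l,\ \ w_l\ne0\text{ for some }l\}.$$
Below degree $(e+1)(2m-1)$, its only nonzero group is $H^{2me+1}_c(W_0,\cL)=R/(\Phi)$.

Let $W$ be given by Proposition \ref{global} for $M$. Map $Y=W\times W_0$ to $T$ by the product of the two maps. Then
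$$R\Gamma_c(Y,\cL)=R\Gamma_c(W,\cL)\otimes^{\mathbf L}_RR\Gamma_c(W_0,\cL).$$
Put $\beta=\alpha+2me+1$. Since $\mathrm{Tor}^R_j$ vanishes for $j>r+1$, by taking $m$ and the vanishing range for $W$ large we get
$$H^\beta_c(Y,\cL)=M/\Phi M=M,\qquad H^j_c(Y,\cL)=0\ \text{ for }\beta<j\le\beta+\gamma.$$

It remains to show that $R\Gamma_c(Y\setminus Y_\epsilon,\cL)=0$. Partition $Y$ into the locally closed sets
$$Y^l=\{w_1=\cdots=w_{l-1}=0,\ w_l\ne0\}.$$
The substitution $u_l=u_l'+(y_l-1)\bar w_l/|w_l|^2$ gives a homeomorphism $Y^l\cong Y'\times\CC^*$, where $Y'=Y^l\cap\{y_l=1\}$ and $y_l$ is the second coordinate. In these terms $p(y',y_l)=p(y')\,y_l^{a_l}$. All entries of $a_l$ are positive, so $Y^l\setminus Y_\epsilon$ is given by $|y_l|\ge\rho(y')$ for a continuous positive function $\rho$. It is thus homeomorphic to $Y'\times S^1\times[0,\infty)$, on which every local system has zero compactly supported cohomology. This proves the vanishing.

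To change the parity of $\beta$, multiply $Y$ by $\CC^{m'}\setminus0$ with $m'$ large.
\end{proof}

\begin{prop}\label{germ}
Let $M$ be admissible and $\gamma\ge1$. For every sufficiently large $i$ there are $n$ and an algebraic set $Z\subset\CC^n$ of codimension at least two such that the small ball complement of $\{x_1\cdots x_r=0\}\cup Z$ exhibits $M$ in degree $i$ with gap $\gamma$.
\end{prop}

\begin{proof}
Take $Y$ and $\beta$ from Lemma \ref{conic}, applied with $\gamma+1$. Embed $Y$ in some $\CC^h$ as a locally closed subvariety. The set
$$\hat Y=\{(p(y),\lambda,\lambda y)\mid y\in Y,\ \lambda\in\CC^*\}\subset\CC^r\times\CC^{1+h}$$
is locally closed and isomorphic to $Y\times\CC^*$. Let $A$ be the complement of $\hat Y$ in its closure. Choose $\mu$ with $2\mu>\beta+\gamma+2$, and put
$$Z=(\hat Y\times\{0\})\cup(A\times\CC^\mu).$$
We regard $Z$ as a closed algebraic subset of $\CC^r\times\CC^\nu$, for any $\nu\ge h+\mu+3$. It is invariant under scaling the factor $\CC^\nu$.

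The closed subset $A_\epsilon\times\CC^\mu$ of $Z_\epsilon$ has no compactly supported cohomology below degree $2\mu$. So for $j<2\mu$,
$$H^j_c(Z_\epsilon,\cL)=H^j_c(Y_\epsilon\times\CC^*,\cL)=H^{j-1}_c(Y_\epsilon,\cL)\oplus H_c^{j-2}(Y_\epsilon,\cL).$$
This is $M$ for $j=\beta+2$, and zero in the next $\gamma$ degrees.

By scaling invariance, the small ball complement $U$ is homotopy equivalent over $T$ to $(T_\epsilon\times\CC^\nu)\setminus Z$ for small $\epsilon$. The homology of $\cL$ on $T_\epsilon\times\CC^\nu$ is concentrated in degree $0$. Poincar\'e duality and the exact sequence of the closed subset $Z_\epsilon$ now give
$$H_j(U,\cL)\cong H_c^{2(r+\nu)-j-1}(Z_\epsilon,\cL)\qquad\text{for }j\ge1.$$
So for large $\nu$, the space $U$ exhibits $M$ in degree $2(r+\nu)-\beta-3$ with gap $\gamma$. Varying $\nu$ and the parity of $\beta$ gives all large degrees.
\end{proof}

\section{Hypersurfaces}\label{secHyp}

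We modify the germ twice. The first modification trades the set $Z$ for one more equation, and the second restores the number of branches. Local systems in this section are local systems of free $R$-modules of rank one.

Let $Z\subsetneq\CC^n$ be the zero set of polynomials $g=(g_1,\ldots,g_b)$, and let $U$ be the small ball complement of $\{x_1\cdots x_e=0\}\cup Z$. On $\CC^n\times\CC^b$ put
$$h=x_1^N+\sum_{j=1}^by_jg_j(x),\qquad w=h/x_1^N,$$
and let $U'$ be the small ball complement of $\{x_1\cdots x_eh=0\}$.

\begin{lemma}\label{hyp}
Let $N$ be sufficiently large. Let $L$ be a local system on $\{x_1\cdots x_e\ne0\}$ and $L'$ a local system on $\CC^*$. Then
$$H_{j+1}(U',L\otimes w^*L')\cong H_j(U,L)\qquad\text{for }j>e.$$
\end{lemma}

\begin{proof}
Take $\delta\ll\epsilon\ll1$ and $X=B_\delta\cap\{x_1\cdots x_e\ne0\}\simeq(S^1)^e$. Then $U=X\setminus Z$ and $U'=\{(x,y)\in X\times B_\epsilon\mid w\ne0\}$.

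The set $H=\{w\in(-\infty,0)\}$ is a closed cooriented real hypersurface in $U'$. Its complement retracts onto $X\times\{0\}$ by scaling $y$. The Thom isomorphism therefore gives
$$H_{j+1}(U',L\otimes w^*L')\cong H_j(H,L)\qquad\text{for }j>e.$$
The projection maps $H$ onto
$$\Omega=\{x\in X\mid|x_1|^N<\epsilon|g(x)|\}\subset U.$$
It is a submersion with convex fibers, hence a homotopy equivalence. It remains to compare $\Omega$ with $U$.

Let $\pi$ be a log resolution of the product of the ideals $(x_1\cdots x_e)$, $(g)$ and $(x_1,\ldots,x_n)$, which is an isomorphism over $U$. Choose $N$ larger than the order of $(g)$ along every component of the divisor $E=\pi^{-1}(0)$. Near a point of $E$ there are coordinates $z$ in which
$$U=\{z_1\cdots z_c\ne0\},\qquad\Omega=U\cap\Big\{\varphi\prod_{l\le c}|z_l|^{n_l}<1\Big\}.$$
Here $\varphi$ is smooth and positive, $n_l\in\ZZ$, and $\{z_1=0\}\subset E$, so that $n_1>0$. The smooth change of coordinates $z_1\mapsto\varphi^{1/n_1}z_1$ removes $\varphi$. In any small polydisc, $\Omega$ is then cut out of $U$ by a nonempty convex condition on $(\log|z_l|)_{l\le c}$. So there the inclusion $\Omega\subset U$ is a homotopy equivalence.

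It follows that the derived direct images of $L^\vee$ from $U$ and from $\Omega$ agree along $E$. By proper base change and the local conic structure of semialgebraic sets, $R\Gamma(U,L^\vee)\to R\Gamma(\Omega,L^\vee)$ is a quasi-isomorphism for small $\delta$. Both spaces have the homotopy type of finite complexes, so dualizing gives $H_j(\Omega,L)\cong H_j(U,L)$.
\end{proof}

Now let $f_1,\ldots,f_r$ be any nonzero polynomials on $\CC^n$ vanishing at $0$, possibly reducible. Let $U'$ be the small ball complement of their product, mapped to $T$ by $(f_j)$. With new variables $z_1,\ldots,z_r,u$, put
$$\tilde f_j=f_j+z_ju.$$
Let $U''$ be the small ball complement of $\prod\tilde f_j$, mapped to $T$ by $(\tilde f_j)$.

\begin{lemma}\label{irred}
The germs $\tilde f_j$ are irreducible and define distinct branches. Moreover,
$$H_{j+2}(U'',\cL)\cong H_j(U',\cL)\qquad\text{for }j>r.$$
\end{lemma}

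\begin{proof}
The critical points of $\tilde f_j$ on its zero set satisfy $z_j=u=f_j=0$. They have codimension at least three in the ambient space, so the germ $\tilde f_j$ is irreducible. Among the $r$ zero sets, only that of $\tilde f_j$ is not invariant under translation in $z_j$. So they are distinct.

Work in the region $|x|<\delta$, $|z_j|<\epsilon$, $|u|<\epsilon$, with $\delta$ so small that $|f_j|<\epsilon^2$. The smooth divisor $\{u=0\}$ of $U''$ is the product of $U'$ and a polydisc. In the coordinates $\xi_j=\tilde f_j$, its complement is
$$\Big\{(x,\xi,u)\ \Big|\ x\in B_\delta,\ \xi\in T,\ \max_j|\xi_j-f_j(x)|/\epsilon<|u|<\epsilon\Big\}.$$
This is a trivial annulus bundle over the set where $\xi_j\ne0$ and $|\xi_j-f_j(x)|<\epsilon^2$ for all $j$. That set is a bundle over $B_\delta$ whose fibers are products of $r$ punctured discs. Hence $U''\setminus\{u=0\}\simeq(S^1)^{r+1}$, and the Gysin sequence gives the claim.
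\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
We double the number of variables, so that the exponent $N$ can be chosen afterwards. Let $\Phi=\prod(t^{a_l}-1)$ be a positive product killing $M$. Put
$$R'=R[s_1^{\pm1},\ldots,s_r^{\pm1}],\qquad\Phi'=\prod_l(s^{a_l}t^{a_l}-1),\qquad M'=M\otimes_RR'/(\Phi').$$
The element $\Phi'$ is a positive product in $2r$ variables, and it divides every $\psi_q(\Phi')$. So $M'$ is an admissible $R'$-module.

For large $i$, Proposition \ref{germ} gives a germ $\{x_1\cdots x_{2r}=0\}\cup Z$ whose complement $U$ exhibits $M'$ in degree $i-3$ with gap $\gamma+2r+1$. Here $s_j$ is the monodromy around $x_j=0$, and $t_j$ the monodromy around $x_{r+j}=0$. Choose $N$, $h$ and $w$ as in Lemma \ref{hyp}, with $e=2r$.

Consider the $R$-algebra map $R'\to R$ given by $s_j\mapsto t_j^{N+1}$. It takes $\Phi'$ to a multiple of $\Phi$, so $M'\otimes_{R'}R=M$. Let $L$ be the corresponding local system of $R$-modules on $\{x_1\cdots x_{2r}\ne0\}$. By Lemma \ref{gap}(2), the complex $C_\bullet(U,L)$ exhibits $M$ in degree $i-3$ with gap $\gamma$.

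Define polynomials
$$f_1=x_1x_{r+1}h=x_1^{N+1}x_{r+1}w,\qquad f_j=x_j^{N+1}x_{r+j}\quad(2\le j\le r).$$
The small ball complement of their product is the space $U'$ of Lemma \ref{hyp}. The pullback of $\cL$ by $(f_j)$ is $L\otimes w^*L'$, where $L'$ has monodromy $t_1$. Lemmas \ref{hyp} and \ref{irred} now give a polynomial hypersurface germ with $r$ branches such that
$$H_{j+3}(U'',\cL)\cong H_j(U,L)\qquad\text{for }j>2r.$$
For $i>2r+\gamma+3$, this germ has the required homology.
\end{proof}

\section{The rest of the proofs}\label{secRest}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (2) implies (1). Proposition \ref{stable} and Lemma \ref{positive} show that (1) implies (3).

Assume (3). The automorphism $\psi_{-1}$ commutes with every $\psi_q$ and preserves positive products up to units. So $M=(R/\psi_{-1}J)^{\oplus k}$ is admissible, and $\Fitt_{k-1}M=\psi_{-1}J$. Theorem \ref{modules} with $\gamma=r+1$ and Lemma \ref{gap}(1) give (2).
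\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Let $V=\cV^i_k(U)$, and let $d$ be as in Theorem \ref{main}(3). The set $V(K)$ is defined over the prime field. Let $V_0$ be one of its irreducible components. It lies in the zero set of a positive product, hence in that of one factor.

Let $x$ be the generic point of $V_0$, viewed as a point of the torus over an algebraic closure of $K(V_0)$. The Zariski closure $G$ of $\{x^{dl}\mid l\ge0\}$ is an algebraic subgroup, and $xG\subset V$ by power-stability. A power of $x$ lies in the subtorus $G^\circ$, so $xG^\circ$ is a torsion translate of $G^\circ$. In particular it is defined over $K$. It is irreducible, lies in $V$, and contains the generic point of $V_0$. It therefore equals $V_0$. This proves necessity.

Conversely, let $b$ satisfy the conditions. The closed sets $V_k=\{b\ge k\}$ decrease and have empty intersection, so only finitely many are nonempty. Let $J_k\subset R$ be the ideal of elements vanishing on $V_k$. Since $V_k$ is defined over the prime field, it is the zero set of $J_k$. A finite union of torsion translates of subtori is preserved by $x\mapsto x^q$ for all $q\equiv1$ modulo a suitable integer, so $J_k$ is power-stable. It contains a positive product because the translates are positive.

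Apply Theorem \ref{modules} with $\gamma=r+1$ to $\bigoplus_{k\ge1}R/\psi_{-1}J_k$. By Lemma \ref{gap}(1), $\dim H^i(U,L)$ is the dimension of the fiber of $\bigoplus_kR/J_k$ at $L$. This is the number of $k\ge1$ with $L\in V_k$, which is $b(L)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{one}]
For $r=1$, every positive product divides some $(t^a-1)^e$. By Theorem \ref{main}, it suffices to show that an ideal $J$ containing $(t^a-1)^e$ is power-stable. Write $J=gJ'$, where $g$ is the greatest common divisor of the elements of $J$. Then $g$ is a product of cyclotomic factors of $t^a-1$, so $g$ divides $\psi_q(g)$ for $q\equiv1\pmod a$. The ideal $J'$ lies in no prime of height one, so $R/J'$ is finite. Hence $\psi_q(J')\subset J'$ whenever $q\equiv1$ modulo the order of $t$ in $R/J'$.
\end{proof}

\end{document}
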